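# The Critical Locus of Non-Conservative Complex Hénon Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible components of the critical locus of every complex Hénon map whose Jacobian has modulus different from one. Each component is an iterate of a primary component. If the Julia set is disconnected, the critical locus is irreducible. If it is connected, the Böttcher coordinate presents each component as a branched covering. No hyperbolicity is assumed, and the Jacobian need not be small.

## Introduction

Let
$$f(x,y)=(p(x)-ay,\;x),$$
where $p$ is monic of degree $d\ge2$ and $a\ne0$. The sets $U^\pm$ of points escaping in forward and backward time carry holomorphic foliations $\mathcal F^\pm$, constructed by Hubbard and Oberste-Vorth [HO1]. Their tangencies form a curve $\mathcal C$, the *critical locus*. For each critical point $c$ of $p$, this curve has an end asymptotic to the line $y=c$. An irreducible component containing such an end is called *primary*.

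Lyubich and Robertson [LR, §4] proved that the primary components are punctured disks whose orbits cover $\mathcal C$. They assume that $p$ is hyperbolic, with connected Julia set and simple critical points, and that $a$ is small depending on $p$. Firsova [F] described $\mathcal C$ for small perturbations of quadratic polynomials with disconnected Julia set. Firsova, Radu and Tanase [FRT] extended her model to a region of quadratic horseshoes. All these maps are hyperbolic.

**Main Theorem.** *Let $p$ be arbitrary and $|a|\neq 0,1$. Let $J$ be the Julia set of $f$.*

1. *Every irreducible component of $\mathcal C$ is an iterate of a primary component. In particular, there are at most $d-1$ orbits of components.*
2. *If $J$ is disconnected, then $\mathcal C$ is irreducible.*
3. *Let $J$ be connected and $|a|<1$, and let $X$ be the normalization of a component. Then the multivalued function $\log\varphi^+$ on $X$ lifts all paths in the right half-plane. If the component is primary and $\log\varphi^+$ has no critical point on $X$, then $X$ is a punctured disk and $\varphi^+\colon X\to\mathbb C\setminus\overline{\mathbb D}$ is a finite covering. It is a biholomorphism when the corresponding critical point of $p$ is simple.*

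The primary components need not be punctured disks, even for hyperbolic maps with connected Julia set (Example 4.2). Our proof does not cover $|a|=1$. We do not address the rigidity part of [LR].

In Section 1 we describe $\mathcal C$ near infinity and introduce a function $\kappa$ comparing the two foliations. In Section 2 we estimate waiting times for Pesin blocks, using an area count due to Dujardin [Du] and de Thélin, Dinh and Kaufmann [DDK].

In Section 3 we show that $\kappa\not\equiv1$ on every component. In Section 4 we treat connected Julia sets.

In Section 5 we use Ahlfors's proof of the Schwarz lemma to show that every component is large near $K^+$ or $K^-$. In Section 6 we find, near a saddle, handles like those of [F], which join the nearby sheets of $\mathcal C$ into one component. In Section 7 we show that every component reaches these handles.

**Convention.** We write $\mathbb H=\{\operatorname{Re}\zeta>0\}$. A nonconstant holomorphic function, or a primitive of a nonzero holomorphic 1-form, lifts paths locally. We use without comment that a lift can be continued while it stays in a compact set.

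# Part I. Foliations

## 1. The Critical Locus near Infinity

**Standing Assumption.** From now on $0<|a|<1$. This loses nothing, since $f^{-1}$ is linearly conjugate to a Hénon map with Jacobian $1/a$.

### 1.1. The Foliations

We recall some facts from [HO1, BS1, FS]. Write $f^n(x,y)=(x_n,x_{n-1})$ and $K^\pm=\mathbb C^2\setminus U^\pm$.

The Green functions $G^\pm=\lim d^{-n}\log^+\|f^{\pm n}\|$ are plurisubharmonic and locally Hölder. They vanish exactly on $K^\pm$ and are pluriharmonic on $U^\pm$. Moreover $G^\pm\circ f=d^{\pm1}G^\pm$, and $\max(G^+,G^-)$ is proper. Put $T^\pm=\frac i\pi\partial\bar\partial G^\pm$ and $\mu=T^+\wedge T^-$.

Fix a large $R$, and let $V^+=\{|x|>\max(|y|,R)\}$ and $V^-=\{|y|>\max(|x|,R)\}$. On these sets there are Böttcher functions $\varphi^+\sim x$ and $\varphi^-\sim y$, with
$$G^+=\log|\varphi^+|,\qquad G^-=\log|\varphi^-|-\frac{\log|a|}{d-1}.$$
Near infinity in $V^+$, the pair $(\varphi^+,y)$ is a coordinate system and the fibers of $\varphi^+$ are disks.

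The holomorphic forms $\omega^\pm=2\partial G^\pm$ have no zeros on $U^\pm$ and define $\mathcal F^\pm$. We write $\xi^\pm$ for their local primitives with real part $G^\pm$. Thus $\xi^+$ is a branch of $\log\varphi^+$, up to an imaginary constant.

At points of $\mathcal C$ we have $\omega^-=\tau\omega^+$, where $\tau$ is holomorphic and has no zeros. The functions
$$\Pi=G^+G^-,\qquad \kappa=|\tau|\,G^+/G^-$$
are $f$-invariant. Reversing time replaces $\kappa$ by $1/\kappa$.

Throughout, $W$ is an irreducible component of $\mathcal C$ and $X$ is its normalization. The functions $G^\pm$ are harmonic on $X$. Neither is constant, since otherwise both would be, and $W$ would be compact.

Let $\rho>0$ satisfy $(\log\rho)''=\rho^2$ on an interval. Where $G^-$ lies in this interval, put $v=-\log\bigl(|\tau|G^+\rho(G^-)\bigr)$. Since $|\nabla G^-|=|\tau||\nabla G^+|$ on $X$, we have
$$\Delta v=(1-e^{-2v})\,\frac{|\nabla G^+|^2}{(G^+)^2}.\tag{1.1}$$
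For $\rho(t)=1/t$ we get $v=-\log\kappa$.

### 1.2. The Ends

**Lemma 1.1.** *Near the points $(\infty,c)$ with $p'(c)=0$, the curve $\mathcal C$ consists of at most $d-1$ punctured disks, called its ends. Every point of $\mathcal C$ at which $\Pi$ is large has an iterate in an end. Moreover $\kappa\to1$ as $\Pi\to\infty$, and along each end*
$$d\cdot G^--G^+\longrightarrow-\tfrac d{d-1}\log|a|\neq0.$$

*Proof.* Shift the orbit so that $|y|=|x_{-1}|$ is the smallest $|x_n|$. If $\Pi$ is large, then $|x_0|$ and $|x_{-2}|$ are large, and the $|x_n|$ increase from there in both directions.

A tangent vector gives a solution of $v_{n+1}=p'(x_n)v_n-av_{n-1}$. The foliations are the limits of $\ker \mathrm dx_n$ as $n\to\pm\infty$. Hence they are tangent exactly when
$$p'(y)=\cfrac a{p'(x_0)-\cfrac a{p'(x_1)-\cdots}}+\cfrac a{p'(x_{-2})-\cfrac a{p'(x_{-3})-\cdots}}.\tag{1.2}$$
The right side is small, so $y$ is near a critical point. For bounded $y$, the right side is holomorphic in $(1/x,y)$ and vanishes at $x=\infty$. This gives the ends.

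The functions $\varphi^+/x$ and $(\varphi^-\circ f^{-1})/x$ extend holomorphically to $x=\infty$, with values $1$ and $-1/a$. This gives the last limit. It also gives $\tau\to1/d$, and hence $\kappa\to1$. ∎

## 2. Stable and Unstable Manifolds

### 2.1. Isolating Domains

We use three results. The last two also hold with time reversed.

**(F1)** [BS6, Theorems 0.1, 0.2, 2.1, 4.1, Corollary 7.4]. For a saddle $z_*$, no component of $W^s(z_*)\cap U^-$ is simply connected. If $J$ is disconnected, the same holds for $W^u(z_*)\cap U^+$. If $J$ is connected, then $K^-\cap U^+$ is laminated by disks, and $\varphi^+$ extends to each leaf as a covering of $\mathbb C\setminus\overline{\mathbb D}$. (Here $K^-=\partial K^-$, because $|a|<1$.)

**(F2)** [DL, Lemma 5.1]. A holomorphic disk on which $G^+$ is not harmonic meets the stable manifold of every saddle transversally.

**(F3)** [BLS]. The measure $\mu$ is mixing and hyperbolic. Its conditional measures on unstable manifolds are the normalized slices of $T^+$.

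Call a Jordan domain $\Delta$ in an unstable manifold *isolating* if it meets $K^+$ and $\partial\Delta\subset U^+$. Then $\Delta\cap U^+$ is connected, by the maximum principle, and $\omega^+$ has a nonzero period on $\partial\Delta$. Isolating domains in stable manifolds are defined symmetrically.

**Lemma 2.1.** *If $J$ is disconnected, then $\mu$-almost every $q$ lies in arbitrarily small isolating domains of $W^u(q)$ and of $W^s(q)$.*

*Proof.* By (F1), the unstable manifold of a saddle contains an isolating domain. By (F2) and the inclination lemma, so does $W^u(q)$ for almost every $q$. This domain has positive $T^+$-mass.

By (F3), the invariant set of points lying in an isolating domain has positive measure, hence full measure. Pulling these domains back along a recurrent orbit makes them arbitrarily small. The stable case is the same. ∎

### 2.2. Returns to a Pesin Block

**Lemma 2.2.** *There are $\chi,C>0$ such that, for all $n\geq0$,*
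$$\mu\{\|Df^{-n}|E^u\|>e^{-\chi n}\}+\mu\{\|Df^{n}|E^s\|>e^{-\chi n}\}\le Ce^{-\chi n}.$$

*Proof.* The argument does not use $|a|<1$, so it suffices to treat $E^u$. Let $\gamma_k(t)=f^k(t,0)$. The measures $\mu_k=d^{-k}[\gamma_k(\mathbb C)]\wedge T^+$ converge to $\mu$ [BS1]. Their supports, and the images of these under $f^{-n}$ for $0\le n\le k$, stay in a bounded set.

Take $k>n$ with $n$ large, and tile $\mathbb C$ by squares $Q$ of side $r=d^{-n/8}$. Let $\pi_1,\pi_2$ be the coordinate functions. Call a component of $(\pi_i\gamma_k)^{-1}(3Q)$ *bad* if it contains a critical point of $\pi_i\gamma_k$, or if its image under $\gamma_{k-n}$ has Fubini–Study area greater than $d^{-n/2}$.

There are fewer than $d^k$ critical points, and $\gamma_{k-n}(\mathbb C)$ has area $d^{k-n}$. So the degrees of all bad components add up to $O(d^k)$. The integrals of $|\mathrm d(\pi_i\gamma_k)|^2$ over them therefore add up to $O(r^2d^k)$.

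For two squares $Q_1,Q_2$, let $Y$ be the union of the components of $\gamma_k^{-1}(3Q_1\times3Q_2)$ that lie in a bad component for both $i=1$ and $i=2$. The areas of all the curves $\gamma_k(Y)$ add up to $O(r^2d^k)$. Let $\beta$ be a Hölder exponent of $G^+$. Integration by parts against a cutoff function bounds the $T^+$-mass of $\gamma_k(Y)$ in $Q_1\times Q_2$ by $O(r^{\beta-2})$ times its area. So these pieces have total $\mu_k$-measure $O(r^\beta)$.

Every other point lies above some $Q$, on a graph over $3Q$ whose image under $f^{-n}$ has area at most $d^{-n/2}$. By the area–diameter inequality [BD, Appendix] and Cauchy's estimate, $Df^{-n}$ has norm $O(d^{-n/4}/r)=O(d^{-n/8})$ on the tangent line there.

Lift $\mu_k$ to the projectivized tangent bundle using these tangent lines, and take a weak limit. The estimate passes to the limit for every $n$. By Borel–Cantelli, almost every line is exponentially contracted in backward time, so it is $E^u$. ∎

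Let $F=f^m$ with $m\ge1$. The *Pesin block* $\Lambda(\chi,\varepsilon,L)$ is the compact set of points $w\in\operatorname{supp}\mu$ that have a splitting $E^s\oplus E^u$ along their orbit with
$$\|DF^n|E^s(F^jw)\|,\ \ \|DF^{-n}|E^u(F^jw)\|\le Le^{-\chi n+\varepsilon|j|}\qquad(j\in\mathbb Z,\ n\ge0).$$
We always take $\varepsilon$ small compared with $\chi$. The graph transform in Pesin charts gives the following; see [KM, BLS, BCS].

**(F4)** Let $q\in\Lambda=\Lambda(\chi,\varepsilon,L)$. Take a small chart $(u,s)\in\mathbb D^2$ whose axes lie in $W^u(q)$ and $W^s(q)$. Given $r,\theta>0$, there are a neighborhood $\mathcal N$ of $q$ and an integer $n_0$ with the following property. Let $w,F^nw\in\Lambda\cap\mathcal N$ with $n\ge n_0$. Let $S$ be the component of $(\mathbb D_r\times\mathbb D)\cap F^{-n}(\mathbb D\times\mathbb D_r)$ containing $w$. Then
$$S\subset\mathbb D_{r/2}\times\mathbb D,\qquad F^n(S)\subset\mathbb D\times\mathbb D_{r/2},$$
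and on $S$ the vector $DF^n\partial_u$ has slope at most $\theta$ and norm at least $e^{\chi n/2}$.

Also, by Katok's closing lemma, almost every $q$ is a limit of saddles whose local invariant manifolds converge to those of $q$.

**Lemma 2.3.** *Let $\chi$ be as in Lemma 2.2. Put $\Lambda_0=\Lambda(\chi,\varepsilon,L)$ and $\Lambda=\Lambda(\chi/2,2\varepsilon,2L)$. If $\mathcal N$ is open and $\mu(\Lambda_0\cap\mathcal N)>0$, then*
$$\mu\{w: F^jw\notin\Lambda\cap\mathcal N\text{ for all }0\le j<k\}=O\Bigl(\frac{\log k}k\Bigr).$$

*Proof.* The inequality indexed by $(j,n)$ in the definition of $\Lambda(\chi,\varepsilon,L')$ can fail only if $n\ge c(\log L'+\varepsilon|j|)$. Summing Lemma 2.2 shows that the complement of this block has measure $O(L'^{-c'})$. So for a suitable $A$, outside a set of measure $O(1/k)$, all the points $F^jw$ with $0\le j<k$ lie in $\Lambda(\chi,\varepsilon,k^A)$.

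We claim that for a suitable $B$ and large $k$, any $w'\in\Lambda(\chi,\varepsilon,k^A)$ within distance $k^{-B}$ of a point $w\in\Lambda_0$ belongs to $\Lambda$. The inequalities with $\chi n/2+\varepsilon|j|\ge A\log k$ are immediate. In the remaining ones, $n+|j|=O(\log k)$.

Split a unit vector of $E^s(w')$ as $v^s+v^u$ at $w$. For every $l\ge 0$,
$$L^{-1}e^{(\chi-\varepsilon)l}\|v^u\|\le k^A+e^{Cl}k^{-B}+O(1).$$
Take $l=\lfloor (B/C)\log k\rfloor$. Then $E^s(w')$ and $E^s(w)$ make an angle at most $k^{-B'}$, where $B'\to\infty$ as $B\to\infty$. The same holds for $E^u$. For large $B$, the remaining inequalities at $w'$ follow from those at $w$. This proves the claim.

Choose a compact subset of $\Lambda_0\cap\mathcal N$ of positive measure. Let $0\le\phi\le1$ equal $1$ on it and vanish outside its $k^{-B}$-neighborhood, with $\|\phi\|_{C^2}=O(k^{2B})$. By Dinh's theorem [Di], the covariance of $\phi$ and $\phi\circ F^n$ is $O(\|\phi\|_{C^2}^2d^{-n/2})$. It is also at most $1$. So $\sum_{j<k}\phi\circ F^j$ has mean at least $ck$ and variance $O(k\log k)$. Chebyshev's inequality and the claim finish the proof. ∎

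# Part II. The Critical Locus

## 3. Comparing the Foliations on a Component

For $E\subset\mathbb C^2$, let $E_y=\{x:(x,y)\in E\}$. The next lemma is a local variant of the rigidity of $T^+$ proved by Fornæss and Sibony. It rests on Yamaguchi's idea that capacity varies subharmonically.

**Lemma 3.1.** *Let $\Sigma$ be a nonempty relatively closed subset of $K^+\cap\{|y|>R\}$. Suppose that each of its points lies on a non-horizontal germ of a curve contained in $\Sigma$. Then $\Sigma_y\supset\partial K^+_y$ for almost every $y$ with $|y|>R$.*

*Proof.* Let $N=d^n$. Let $V(y)$ be the largest modulus of the Vandermonde determinant of $N$ points of $\Sigma_y$. The function $\log V$ is upper semicontinuous. Puiseux parametrizations of the curves through a maximizing configuration give the sub-mean inequality. So $\log V$ is subharmonic.

As $y\to\infty$ in $K^+$, the recursion gives $x_j^d\sim ax_{j-1}$ for each $j\ge0$. Thus $|x_j|\sim c_j|y|^{d^{-j-1}}$, where the $c_j$ lie between two positive constants. Also $y\sim\alpha x_{n-1}^N$ for a constant $\alpha$.

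Let $\eta$ be the $N$-th root of $y/\alpha$ nearest to $x_{n-1}$. For large $|y|$ the map $\eta$ is open and proper on $\Sigma$. Hence all $N$ roots occur on $\Sigma_y$.

Write $k=\sum_{j<n}k_jd^j$ with $0\le k_j<d$. The polynomial $Q_k=\prod_j x_j^{k_j}$ is monic of degree $k$ in $x$. So the Vandermonde determinant of points $x^{(1)},\dots,x^{(N)}$ equals $\det Q_k(x^{(i)})$. On $K^+$ we have
$$\prod_{k<N}|Q_k|\sim A_n|y|^{(N-1)/2},\qquad \log A_n\ge-CnN.$$
Moreover $Q_k\sim\mathrm{const}\cdot\eta^{k^*}$, where $k^*$ is $k$ with its digits reversed. If we choose one point for each root $\eta$, the matrix with normalized columns is asymptotic to a Fourier matrix, whose determinant has modulus $N^{N/2}$.

Therefore $\log V-\frac{N-1}2\log|y|$ is bounded above near infinity, with lower limit at least $-CnN$. Its means on circles are then nonincreasing in the radius, so they are all at least $-CnN$. Divide by $N(N-1)/2$ and let $n\to\infty$. We find that $\log\operatorname{cap}\Sigma_y$ has nonnegative mean on every circle.

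But $\operatorname{cap}K^+_y=1$, since $G^+(\cdot,y)=\log|x|+o(1)$. So $\operatorname{cap}\Sigma_y=\operatorname{cap}K^+_y$ almost everywhere. For such $y$, the set $\Sigma_y$ carries the equilibrium measure of $K^+_y$, whose support is $\partial K^+_y$. ∎

**Proposition 3.2.** *On no component of $\mathcal C$ is $\kappa\equiv1$.*

*Proof.* Suppose $\kappa\equiv1$ on $X$. Then $\xi^+$ and $\xi^-$ pull back the hyperbolic metric of $\mathbb H$ to the same metric. So $\xi^-=M(\xi^+)$ on the universal cover, for an automorphism $M$ of $\mathbb H$.

If $M(\infty)=\infty$, then $G^-/G^+$ is constant. So $G^+\colon X\to(0,\infty)$ is proper and, having no maximum, unbounded. Then $W$ contains an iterate of an end, and the last limit in Lemma 1.1 gives a contradiction.

Otherwise, we can choose the primitives so that $\xi^+\xi^-$ is a positive constant. Imaginary translations of the primitives destroy this relation. Hence $\zeta=\xi^-$ is single-valued on $X$. The map $\zeta\colon X\to\mathbb H$ is proper, so it has finite degree.

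Let $\Sigma$ be the set of limits in $U^-$ of sequences in $W$ along which $\operatorname{Im}\zeta\to+\infty$. It is closed in $U^-$. It lies in $K^+$, because $G^+$ is a multiple of $\operatorname{Re}(1/\zeta)$.

The curves $\{(\zeta(z)-iT,z)\}\subset\mathbb H\times\mathbb C^2$ have fixed degree over $\mathbb H$, and are locally uniformly bounded as $T\to+\infty$. Take limits, and normalize their components. We find that every point of $\Sigma$ lies in the image of a holomorphic map $\phi\colon Y\to\Sigma$, where $Y$ is a connected Riemann surface with a proper holomorphic map $\zeta\colon Y\to\mathbb H$ satisfying $G^-\circ\phi=\operatorname{Re}\zeta$. The image is unbounded, so it is not horizontal. Lemma 3.1 therefore applies to $\Sigma\cap\{|y|>R\}$.

Fix a saddle $z_*$. A connected holomorphic curve in $K^+$ that meets $W^s(z_*)$ is contained in it. Indeed, its forward iterates form a normal family, so an open piece converges to the orbit of $z_*$, and then the whole curve does. In particular, $W^s(z_*)_y\subset\partial K^+_y$. By Lemma 3.1, some $\phi(Y)$ meets $W^s(z_*)$. It then lies in a component $\mathcal O$ of $W^s(z_*)\cap U^-$.

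By (F1), $\mathcal O$ contains the boundary of an isolating domain $\Delta$, with period $i\theta\ne0$. By (F2) and the inclination lemma, $f^{-n}(\Delta)$ contains a disk close to $\overline\Delta$ for infinitely many $n$. So $\mathcal O$ contains loops with periods $i\theta d^{-n}$.

All paths in $\mathcal O$ lift to $Y$, because $\mathrm d\zeta=\phi^*\omega^-$ and $\zeta$ is proper. Base these loops at one point and lift them. We obtain points in one fiber of $\phi$ at which $\zeta=\zeta_0+i\theta d^{-n}$. These points accumulate in $Y$, so $\phi$ is constant. This is a contradiction. ∎

## 4. Connected Julia Sets

**Theorem 4.1.** *If $J$ is connected, then $\kappa<1$ on $\mathcal C$, and parts 1 and 3 of the Main Theorem hold.*

*Proof.* Fix a large $R_0$. In the coordinates $(\varphi^+,y)$, the region $\{|\varphi^+|>e^{R_0},\ |y|<|\varphi^+|/2\}$ contains $K^-\cap\{G^+>R_0\}$.

Put $\varphi^+=e^\zeta$. By (F1), the slices of $K^-$ move holomorphically over the half-plane $\{\operatorname{Re}\zeta>R_0\}$. Add to this motion the graphs $y=\frac12e^{\zeta+i\theta}$, $\theta\in\mathbb R$. By Słodkowski's theorem [Sl], the motion extends to the whole plane. So every point of the region outside $K^-$ lies on a graph over the half-plane that stays in the region and avoids $K^-$.

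Let $z\in\mathcal C$, and take such a graph through $f^nz$ for large $n$. On it $G^-$ is a positive harmonic function of $\zeta$, whose gradient at $f^nz$ has norm $|\tau(f^nz)|$. Harnack's inequality gives
$$\kappa(z)=\kappa(f^nz)\le\frac{d^nG^+(z)}{d^nG^+(z)-R_0}.$$
Hence $\kappa\le1$.

By (1.1), the function $v=-\log\kappa\ge0$ satisfies $\Delta v\le2v|\nabla G^+|^2/(G^+)^2$. The strong minimum principle and Proposition 3.2 give $\kappa<1$.

On $X$ we now have $|\mathrm d\log G^-|\le\kappa|\omega^+|/G^+$. So along a lift by $\xi^+$ of a compact piecewise smooth path, both $G^\pm$ stay in compact subsets of $(0,\infty)$. Thus such paths lift. The same holds for continuous paths, by subdividing them into small disks, since the inequality bounds $\log G^-$ in terms of the hyperbolic length and is a Harnack inequality along each lift; below only smooth paths are used.

Lift a ray $\zeta_0+[0,\infty)$. Along the lift,
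$$\frac{\mathrm d\log\Pi}{\mathrm d\log G^+}\ge1-\kappa>0.$$
The sets $\mathcal C\cap\{c\le\Pi\le C\}$ are compact modulo $f$, so $1-\kappa$ is bounded below on them. Hence $\Pi\to\infty$. By Lemma 1.1, $W$ contains an iterate of an end. This proves part 1.

If $\omega^+$ has no zero on $X$, path lifting makes $\xi^+$ a biholomorphism from the universal cover of $X$ onto $\mathbb H$. The deck group is then a discrete group of imaginary translations. If $W$ is primary, its end shows that the generator is $2\pi ik$, where $k$ is the degree of $1/x$ on the end. By (1.2), $k=1$ at a simple critical point. ∎

In part 3 of the Main Theorem, "path" is to be read as piecewise smooth path.

**Example 4.2.** Fix a small $a\neq0$ and let $p(x)=x^3-3\epsilon x$. For small $\epsilon$, the map $f$ is hyperbolic with connected Julia set [HO2]. Near $(\infty,0)$, equation (1.2) reads
$$3y^2-3\epsilon=x^{-2}A(1/x,y,\epsilon),\qquad A(0,0,0)=a(1+a^2)/3\ne0.$$
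In the coordinate $w=\sqrt A/x$, this is the annulus $3y^2-w^2=3\epsilon$ when $\epsilon\ne0$. So for small $\epsilon\ne0$ the two ends $y\to\pm\sqrt\epsilon$ lie on one component, which is not a punctured disk.

# Part III. Irreducibility

## 5. The Flux of a Component

Both lemmas in this section also hold with time reversed.

**Lemma 5.1.** *Suppose $\kappa(z_0)<1$ at a point $z_0\in X$. Then there are an interval $I=(t_1,t_2)\Subset(0,\infty)$, a connected open set $\mathcal T\ni z_0$ on which $G^-\in I$, and constants $c,\beta>0$ such that, for small $t$,*
$$\Phi(t):=\int_{\mathcal T\cap\{G^+=t\}}|\omega^+|\ \ge\ c\,(\log 1/t)^{\beta-1}.$$

*Proof.* Let $\rho$ be the density of the hyperbolic metric of the strip $\{\operatorname{Re}\zeta\in I\}$. Then $(\log\rho)''=\rho^2$ and $\rho(t)\ge1/t$. For $I$ large enough, the function $v$ of (1.1) is positive at $z_0$. Choose $0<v_0<v(z_0)$, and let $\mathcal T$ be the component of $\{v>v_0\}$ containing $z_0$.

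Since $v\le-\log\kappa$, Lemma 1.1 shows that $G^+$ is bounded on $\mathcal T$. Since $\rho$ blows up at the endpoints of $I$, each set $\mathcal T\cap\{G^+\ge t\}$ is relatively compact in $X\cap\{G^-\in I\}$.

On $\mathcal T$ the norm $\|\omega^-\|$ is bounded below. For small $G^+$ we also have $\|\omega^+\|\le(G^+)^{-C}$, by the relation $\omega^+=d^{-n}(f^n)^*\omega^+$ with $d^{n}G^+\asymp1$. Hence $v\le C\log(1/G^+)$ where $G^+$ is small.

Let $h=v-v_0$ on $\mathcal T$ and $h=0$ elsewhere. This function is subharmonic. Put
$$M(t)=\int_{\{G^+=t\}}h\,|\omega^+|.$$
Test $\Delta h$ against functions of $G^+$, and use (1.1) and the coarea formula. This gives $M''\ge c\,\Phi/t^2$ in the sense of distributions. So $M$ is convex. It vanishes for large $t$, so it is nonincreasing, and it is positive for small $t$.

For small $t$ we have $M\le C\log(1/t)\Phi$. Integrating $M''$ over $[t,2t]$ therefore gives
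$$-M'(t)\ge \frac{c\,M(2t)}{t\log(1/t)}.$$
So $m_k=M(2^{-k})$ satisfies $m_{k+1}\ge(1+c/k)m_{k-1}$ for large $k$. Thus $m_k\ge ck^\beta$ for some $\beta>0$, and the bound on $\Phi$ follows. ∎

Fix $I=(t_1,t_2)$. A *piece of level $t$* is a component of $\{G^+<2t,\ G^-<2t_2\}$.

**Lemma 5.2.** *There is $C=C(I)$ such that every union $\mathcal P$ of pieces of level $t\le1$ satisfies*
$$\int_{\mathcal C\cap\mathcal P\cap\{G^+=t,\ G^-\in I\}}|\omega^+|\le C\mu(\mathcal P).$$

*Proof.* Choose $n$ so large that $f^n$ maps $\{G^+=t,\ G^-\le2t_2\}$ far into $V^+$. On this set consider the curves $L_\theta=\{\varphi^+\circ f^n=e^{d^nt+i\theta}\}$. By the maximum principle, each component $V$ of $L_\theta\cap\{G^-<2t_2\}$ is a disk.

Points of $\mathcal C\cap V$ are critical points of $G^-|_V$. Choose a regular value $t_1'\in(t_1/2,t_1)$. By an Euler characteristic count, the number of critical points with $G^-\in I$ is less than the number of components of $V\cap\{G^-<t_1'\}$.

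Choose $N$, depending only on $I$, such that $f^{-N}$ maps $\{G^+\le1,\ t_1/2\le G^-\le t_1\}$ into $V^-$. Then the $T^-$-mass of each of these components is a positive multiple of $d^{-N}$. So $V$ contains at most $d^N\int_VT^-$ of the points in question.

Integrate with respect to $d^{-n}\mathrm d\theta$. The integral in the statement is at most
$$2\pi d^N\int_{\mathcal P}\tfrac i\pi\partial\bar\partial\max(G^+,t)\wedge T^-.$$
The function $\max(G^+,t)-G^+$ has compact support in $\mathcal P\cap K^-$. By Stokes' theorem the last integral equals $\mu(\mathcal P)$. ∎

## 6. The Critical Locus near a Saddle

**Standing Assumption.** From now on $J$ is disconnected.

### 6.1. Passages

By Lemma 2.1 and (F4), there is a saddle $z_*$ lying in isolating domains of both its invariant manifolds. Let $F=f^m$ fix $z_*$, and put $D=d^m$. The multipliers satisfy $|\nu|<1<|\lambda|$ and $|\lambda\nu|<1$.

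There are local coordinates, defined on a neighborhood of $\overline{\mathbb D}{}^2$, in which
$$F(u,s)=\bigl(\lambda u(1+us\,g_1),\ \nu s(1+u^2s\,g_2)\bigr)$$
with $g_1,g_2$ holomorphic. To obtain them, first straighten and linearize the invariant manifolds. A change $(u,s)\mapsto(ue^{k_1(s)},se^{k_2(u)})$ then makes the normal derivatives constant along the axes. Finally, a change $s\mapsto s+uk(s)$ with $k=O(s^2)$ removes the terms $us^j$, $j\ge2$, from the second component. The divisors in this last step are $\nu-\lambda\nu^j$, and they are bounded away from zero.

An *$N$-passage* is an orbit segment $(u_j,s_j)_{0\le j\le N}$ in this chart. Passages are parametrized holomorphically by their *coordinates* $(u,s)=(u_N,s_0)$. We have $u_j=O(\lambda^{j-N})$ and $s_j=O(\nu^j)$. Summing $|u_js_j|$ and $|u_j^2s_j|$ gives
$$u_0=\lambda^{-N}u\,\bigl(1+O(\lambda^{-N})\bigr),\qquad s_N=\nu^Ns\,\bigl(1+o(\lambda^{-N})\bigr).\tag{6.1}$$
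By Cauchy's estimates, these formulas can be differentiated.

Let $\Delta^u$ be the component of $z_*$ in $W^u(z_*)\cap\{G^+<t\}$, for a small regular value $t$. It is an isolating domain in the chart, and $\lambda^{-1}\Delta^u\Subset\Delta^u$. Define $\Delta^s$ similarly. Put
$$A^u=\Delta^u\cap U^+,\quad A^s=\Delta^s\cap U^-,\quad \phi^+(u)=\xi^+_u(u,0),\quad\phi^-(s)=\xi^-_s(0,s).$$
The sets $A^u$ and $A^s$ are connected. The level curves $\partial\Delta^u$ and $\lambda^{-1}\partial\Delta^u$ have different periods, so $\phi^+$ has a zero in $A^u$. Likewise $\phi^-$ has a zero in $A^s$.

**Lemma 6.1.** *The function $\phi^+$ has a simple zero in $A^u$.*

*Proof.* Let $u_c\in A^u$ be a tangency of $W^u(z_*)$ with $\mathcal F^+$ at which the order of vanishing $l$ is least among all tangencies on $W^u(z_*)$. Suppose $l\ge2$.

*Step 1: at each homoclinic point on $\Delta^s$, the unstable manifold is horizontal.*

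For a small holomorphic function $h$ near $u_c$, the function $g_h(u)=\frac{\mathrm d}{\mathrm du}\xi^+(u,h(u))$ has $l$ zeros near $u_c$. Let $\mathcal D(h)$ be its value at their barycenter. Then $\mathcal D$ is holomorphic in $h$. If the graph of $h$ lies in $W^u(z_*)$, then $\mathcal D(h)=0$ by the minimality of $l$. Since $g_0'(u_c)=0$,
$$\mathcal D(h)=\xi^+_{su}\,h(u_c)+\xi^+_s\,h'(u_c)+O(\|h\|^2).$$
The derivatives of $\xi^+$ are taken at $(u_c,0)$, and $\xi_s^+\ne0$ there.

Transverse homoclinic points exist by (F2). Let $W^u(z_*)$ cross the $s$-axis at $s_0\ne0$ with slope $\psi$. By (6.1), its image under $F^N$ contains the graph of
$$h_N=\nu^N\bigl(s_0+\psi\lambda^{-N}u+o(\lambda^{-N})\bigr).$$
As $\nu^N=o(\lambda^{-N})$, we obtain
$$0=\xi^+_{su}s_0+\lambda^{-N}\psi\,(\xi^+_{su}u_c+\xi_s^+)+o(\lambda^{-N}).$$
So $\xi^+_{su}=0$, and then $\psi=0$.

Suppose a disk of $W^u(z_*)$ were tangent to the $s$-axis. By the inclination lemma, it is a limit of disks of $W^u(z_*)$ disjoint from it. By [BLS, Lemma 6.4], these meet the axis transversally near the tangency. Their slopes there would be unbounded, which we have just excluded.

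*Step 2: $H(s)=\xi^-_u(0,s)$ extends holomorphically to $\Delta^s$.*

Choose $r$ with $\overline{\mathbb D}_r\times\partial\Delta^s\subset U^-$. For large $n$, the curve $F^n(\Delta^u)\cap(\mathbb D_r\times\Delta^s)$ is closed in this box and lies in $K^-$. So it is the zero set of a reduced Weierstrass polynomial $P_n(u,s)$, monic in $s$.

The currents $D^{-n}[F^n(\Delta^u)]$ converge to $cT^-$ with $c>0$ [BS3]. Along a subsequence, $D^{-n}\log|P_n|$ therefore converges to $cG^-$ plus a pluriharmonic function on the box. The convergence is locally uniform off $K^-$.

By Step 1, the zeros of $P_n(0,\cdot)$ are simple, and $\partial_uP_n$ vanishes at them. So $(\partial_uP_n/P_n)(0,s)$ is holomorphic on $\Delta^s$. The maximum principle now gives the extension of $H$.

*Step 3: $H\equiv0$.*

Let $(0,s_0)$ be a homoclinic point on $\Delta^s$, with $F^{-k}(0,s_0)$ on the $u$-axis in the chart. Near $s_0$, the map $F^{-k}$ takes the $s$-axis to a graph $\Gamma$ over the $s$-direction. It takes $\partial_u$ to a bounded vector field $e$ along $\Gamma$. By Step 1, the $s$-component of $e$ is $O(s)$.

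Fix $s_1\in A^s$, and take the $N$-passage that ends on $\Gamma$ and has coordinate $s=s_1$. At its endpoint, $e$ has components $(O(1),O(\nu^N))$. By (6.1), $DF^{-N}e$ is bounded. Hence $H=O(D^{-N})$ at a sequence of points tending to $s_0$, and $H(s_0)=0$.

Homoclinic points accumulate at $0$, so $H\equiv0$. Then $\omega^-$ vanishes at each zero of $\phi^-$, which is impossible. ∎

### 6.2. Handles

**Proposition 6.2.** *There is an irreducible component $Z$ of $\mathcal C$ with $F(Z)=Z$ and the following property. For every compact $Q\subset A^u\times A^s$ and all large $N$, each $N$-passage in $\mathcal C$ with coordinates in $Q$ lies in $Z$.*

*Proof.* In the coordinates of $N$-passages, put $\xi^-_N=\xi^-(u_0,s)$ and $\xi_N^+=\xi^+(u,s_N)$. The equation of $\mathcal C$ is
$$\partial_u\xi_N^+\cdot\partial_s\xi_N^-=\partial_s\xi_N^+\cdot\partial_u\xi_N^-.$$
By (6.1), the factors on the left converge to $\phi^+(u)$ and $\phi^-(s)$. The right side is
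$$(\nu/\lambda)^N\bigl(\xi^+_s(u,0)\,\xi_u^-(0,s)+o(1)\bigr).$$
So the curve converges to the grid of lines $\{\phi^+(u)\phi^-(s)=0\}$. Near each crossing of the grid, the right side has no zero, because $\omega^\pm$ have no zeros.

Let $u_c$ be a simple zero of $\phi^+$. Enlarge $Q$ to a product of connected smoothly bounded domains, with no zeros of $\phi^\pm$ on their boundaries. We require the first domain to contain $u_c$ and $u_c/\lambda$. We require the second to contain a zero of $\phi^-$, and a pair $s_1,\nu s_1$ of points that are not zeros. Remove small bidisks around the crossings. What remains of the curve is a union of branched coverings of the punctured lines of the grid. We call their components horizontal and vertical sheets.

Inside a removed bidisk, every component of the curve reaches both a horizontal and a vertical sheet. Suppose, for example, that one reached only horizontal sheets. It would be proper over the $u$-disk. By the argument principle, $\partial_u\xi_N^+$ would vanish on it. This contradicts the equation, whose right side has no zero there.

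Thus each vertical sheet lies in the same irreducible component as some horizontal sheet. Each horizontal sheet reaches a crossing on the line $u=u_c$, so it lies in the same component as a vertical sheet along that line. Since $u_c$ is simple, there is exactly one such sheet. Hence the initial points of all these passages lie in one component $Z_N$.

An $N$-passage in $\mathcal C$ with coordinates near $(u_c/\lambda,s_1)$ extends to an $(N+1)$-passage with coordinates near $(u_c,s_1)$. So $Z_N=Z_{N+1}$. Deleting the first point of the latter passage leaves an $N$-passage with coordinates near $(u_c,\nu s_1)$. So $F(Z_{N+1})=Z_N$. The eventual value $Z$ of $Z_N$ does not depend on $Q$, and has the stated properties. ∎

## 7. Classification of the Critical Components

**Theorem 7.1.** *If $J$ is disconnected, then every irreducible component $W$ of $\mathcal C$ equals $Z$.*

*Proof.* By Proposition 3.2, $\kappa\ne1$ somewhere on $W$. We treat the case $\kappa(z_0)<1$. The other case is obtained by reversing time. Indeed, we use only Sections 2 and 5, the leading terms of (6.1), and the conclusion of Proposition 6.2, and these are symmetric.

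Take $I$ and $\mathcal T$ from Lemma 5.1.

*Step 1: a path of plaques leading to $W^s(z_*)$.*

Choose a piecewise smooth path $\sigma\colon[0,\infty)\to A^u$ that avoids the zeros of $\phi^+$ and satisfies $\sigma(t+1)=\sigma(t)/\lambda$. For $t\in[N,N+1]$ with $N$ large, consider the $N$-passages ending on the plaque of $\mathcal F^+$ through $(\sigma(t-N),0)$. Their initial points form a plaque $\Gamma_t$, which is a graph over the $s$-disk.

These plaques vary continuously and converge to the $s$-axis. On $\Gamma_t$ we have $\|\omega^+\|\ge cD^{-N}|\lambda|^N$, while $\xi^+$ changes with $t$ at speed $O(D^{-N})$.

Take blocks $\Lambda_0\subset\Lambda$ for $F$ as in Lemma 2.3, with $\mu(\Lambda_0)>0$. Choose $q$ in the support of $\mu|_{\Lambda_0}$ satisfying Lemma 2.1, and use the chart of (F4) at $q$. Choose smoothly bounded isolating domains $B^u,B^s\Subset\mathbb D$ around $q$ on its axes, with no tangency of $W^u(q)$ and $\mathcal F^+$ on $\partial B^u$.

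By (F2), $W^s(z_*)$ crosses $B^u$ transversally at a point $h$. Choose $k_0$ with $F^{k_0}h\in\Delta^s$. For large $t$, the plaque $F^{-k_0}(\Gamma_t)$ crosses $B^u$ at a point $b(t)$, and $b(t)\to h$.

Since $B^u\cap U^+$ is connected, we can extend $b$ to a piecewise smooth path on $[0,\infty)$ that avoids all tangencies and begins with a full turn around $\partial B^u$. For small $r$, the plaques $L_t$ of $\mathcal F^+$ through $b(t)$ are graphs over $\{|s|\le r\}$ with bounded slopes. By the estimates on $\Gamma_t$,
$$\int_0^\infty\frac{|\omega^+(b'(t))|}{\min_{L_t}\|\omega^+\|}\,\mathrm dt<\infty.\tag{7.1}$$

The plaques through $\partial B^u$ form a cylinder surrounding $q$. After shrinking $r$, we have the following for some $c_0>0$:

- $G^+\ge c_0$ on the cylinder;
- $G^-\ge c_0$ on $\overline{\mathbb D}_r\times\partial B^s$;
- for large $t$, $F^{k_0}(L_t)$ lies in $\Gamma_t$, over a fixed compact subset of $\Delta^s$.

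Choose $\theta$ so small that vectors of slope at most $\theta$ are uniformly transverse to all the $L_t$. Take $\mathcal N$ from (F4) for the block $\Lambda$, lying inside the cylinder and inside $\mathbb D_r\times B^s$.

*Step 2: an iterate of $W$ meets the cylinder after a long hyperbolic stretch.*

Fix a small $\delta>0$ and let $k$ be large. Call $w$ *good* if
$$F^jw,\ F^{j'}w\in\Lambda\cap\mathcal N\quad\text{for some } j\in[\delta k,2\delta k],\ \ j'\in[k/2,3k/4].$$
By Lemma 2.3, the other points have measure $O(\log k/k)$.

By Lemma 5.2, the pieces of level $D^{-k}$ containing no good point carry flux $O(\log k/k)$. By Lemma 5.1, $\Phi(D^{-k})\ge ck^{\beta-1}$. So $\mathcal T$ meets a piece $P$ that contains a good point $w$.

Put $n=j'-j$, and let $S$ be the set given by (F4) for $F^jw$ and $F^{j'}w$. Let
$$S'=\{z\in S\cap(\mathbb D_r\times B^s):\ F^nz\text{ lies inside the cylinder}\}.$$
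Each boundary point of $S'$ either lies in $\mathbb D_r\times\partial B^s$ or is mapped by $F^n$ to the cylinder.

For large $k$ we have $G^-<c_0$ on $F^j(P\cup\mathcal T)$ and $G^+<c_0$ on $F^{j'}(P)$. Since $P$ is connected, $F^j(P)\subset S'$. On the other hand, $F^jz_0\notin S'$, because $G^+(F^{j'}z_0)$ is large.

Since $\mathcal T$ is connected, it contains a point $z_1$ with $F^jz_1\in\partial S'$. Necessarily $F^jz_1\in S\cap(\mathbb D_r\times B^s)$, and $F^{j'}z_1\in L_{t_*}$ for some $t_*$.

*Step 3: $W$ follows the path of plaques.*

Using $\xi^+\circ F^{j'}$, lift the path $\xi^+(b(t))$, $t\ge t_*$, to a path $z(t)$ in $X$ starting at $z_1$. We continue the lift as long as $G^-(z(t))\in(t_1/2,2t_2)$.

During this time $F^jz(t)$ cannot reach $\mathbb D_r\times\partial B^s$. So it remains in $S$, and $z'(t)=F^{j'}z(t)$ remains on $L_t$.

By (F4) and the choice of $\theta$, pulling back the covector $\omega^+(z')$ by $F^n$ multiplies its norm by at least $ce^{\chi n/4}$. Pulling back by the remaining $j$ iterates loses at most a factor $e^{C_0j}$, where $C_0$ is independent of $\delta$ and $k$. Also $|\tau|=\|\omega^-\|/\|\omega^+\|$, and $\|\omega^-(z(t))\|$ is bounded. The factors $D^{j'}$ in $\xi^+$ and $\omega^+$ cancel, and we get
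$$\Bigl|\frac{\mathrm d}{\mathrm dt}G^-(z(t))\Bigr|\le Ce^{C_0j-\chi n/4}\,\frac{|\omega^+(b'(t))|}{\min_{L_t}\|\omega^+\|}.$$

For small $\delta$, the exponential factor tends to $0$ as $k\to\infty$. By (7.1), for large $k$ the value $G^-(z(t))$ stays in a compact subset of $(t_1/2,2t_2)$. The lift is therefore defined for all $t\ge t_*$.

Now fix $k$ and let $t\to\infty$. The points $F^{j'+k_0}z(t)\in\Gamma_t$ begin arbitrarily long passages. Their $u$-coordinates accumulate on $\sigma([0,1])$. Their $s$-coordinates stay in a compact subset of $A^s$, because $G^-$ is bounded below at these points.

By Proposition 6.2, these points lie in $Z$ for all large $t$. They are uncountably many, and they also lie in $F^{j'+k_0}(W)$. Hence $F^{j'+k_0}(W)=Z$, and so $W=Z$. ∎

*Proof of the Main Theorem.* Theorem 4.1 covers connected Julia sets. If $J$ is disconnected, then $\mathcal C=Z$ by Theorem 7.1. This component contains the ends, so it is primary. The bound on the number of orbits follows from Lemma 1.1. ∎

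## List of Notations

| Notation | Section | Meaning |
|---|---|---|
| $\omega^\pm,\ \xi^\pm$ | 1.1 | The forms defining the foliations, and their primitives |
| $\tau,\ \kappa,\ \Pi$ | 1.1 | $\omega^-/\omega^+$ on $\mathcal C$, the ratio $\lvert\tau\rvert G^+/G^-$, and $G^+G^-$ |
| $W,\ X$ | 1.1 | A component of $\mathcal C$ and its normalization |
| $\Lambda(\chi,\varepsilon,L)$ | 2.2 | A Pesin block |
| $\mathcal T,\ \Phi$ | 5 | An open subset of $X$ and its flux |
| $z_*,\ \lambda,\ \nu$ | 6.1 | The chosen saddle and its multipliers |
| $Z$ | 6.2 | The component containing the handles |
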